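\documentclass[a4paper,12pt]{amsart}

\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{array,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\barS}{\bar{\mathbb{S}}}
\newcommand{\cD}{\mathcal{D}}
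\newcommand{\cV}{\mathcal{V}}
\newcommand{\Gs}{G^{sc}}
\newcommand{\hv}[1]{\underline{#1}}
\newcommand{\cI}{\mathrm{I}}
\newcommand{\cII}{\mathrm{II}}
\newcommand{\cIII}{\mathrm{III}}
\newcommand{\cIV}{\mathrm{IV}}

\begin{document}

\title[A short classification of spherical Fano actions]{A short classification of spherical actions of rank \(\leq 2\) on locally factorial Fano varieties of dimension \(\leq 4\)}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof, in corrected form, of the classification by Delcroix and Montagard of faithful spherical actions of rank at most two on locally factorial Fano varieties of dimension at most four.
There are 357 such actions rather than 337, and we locate the twenty omissions.
The open orbit is treated as a torus bundle over one of finitely many homogeneous spaces, and the polygons are derived from one lemma on chains of lattice vectors.
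All counts are done by hand.
\end{abstract}

\maketitle

\section{Introduction}

Fano fourfolds are not classified, but those with enough symmetry can be listed by combinatorial means.
Batyrev and Sato did so for the smooth toric ones \cite{Bat,Sato}.
The dictionary between toric Fano varieties and polytopes was extended to horospherical varieties by Pasquier \cite{Pas08}, and to all spherical varieties by Gagliardi and Hofscheier \cite{GH}.
Explicit lists were obtained for horospherical threefolds by Pasquier \cite{Pas06}, for symmetric varieties of rank two by Ruzzi \cite{Ruz}, and for further threefolds in the thesis of Hofscheier (see \cite{DM}).

Delcroix and Montagard \cite{DM} took up all spherical actions of rank at most two on locally factorial Fano varieties of dimension at most four.
Their main theorem asserts that there are 337 of them.
That number is too small, so the theorem cannot be proved as stated.
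We prove the following corrected version, with the same hypotheses and conventions (see Definition~\ref{def_action}).

\begin{thm}
\label{thm_main}
Up to isomorphism, the number of faithful spherical actions of rank at most two on locally factorial Fano varieties of dimension one to four is \(357\).
They are distributed as follows, and their combinatorial data are given in Sections~\ref{sec_homogeneous} to~\ref{sec_rank_one}.
\[
\begin{array}{c|cccc}
\dim & 1 & 2 & 3 & 4 \\
\midrule
\rank =0 & 1 & 2 & 6 & \mathbf{10} \\
\rank =1 & 1 & 5 & \mathbf{15} & 57 \\
\rank =2 & 0 & 5 & 44 & \mathbf{211} \\
\midrule
\rank \leq 2 & 2 & 12 & 65 & 278
\end{array}
\]
\end{thm}

The three bold entries are \(9\), \(13\) and \(194\) in \cite{DM}.
The following actions, all on smooth varieties, account for the difference.
\begin{enumerate}
\item The full flag variety of \(\Sp_4\) has dimension four and rank zero.
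\item The group \(\SL_2^2\) acts with rank one on the threefolds \(\bbP^1\times(\bbP^1\times\bbP^1)\) and \(\bbP^1\times\bbP^2\). The first factor acts on the first \(\bbP^1\), and the second acts on the surface, preserving the diagonal or a smooth conic.
\item There are seventeen horospherical actions of \(\SL_2^2\times\bbG_m^2\) in which the two colors have equal or opposite non-zero images. One of them is the product action on \(\bbP(\bbC^2\oplus\bbC^2)\times\bbP^1\).
\end{enumerate}

The proof in \cite{DM} lists the spherical subgroups of each possible group, computes their combinatorial data, and searches for polytopes one homogeneous space at a time.
Two changes remove most of this work.

First, we divide the open orbit by the connected center of the group.
Only finitely many quotients occur, and the open orbit is recovered from its quotient by lifting the colors arbitrarily to a larger lattice.
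No normal forms are needed for the infinite families of subgroups, since the positions of the colors are found together with the polytope.
We use neither the classification of subalgebras of \(\mathfrak{sl}_3\) and \(\mathfrak{so}_4\) nor Losev's uniqueness theorem, both of which enter \cite{DM}.
Nor do we use the classification of spherical subgroups by Luna data.

Second, convexity leaves only four possibilities for a chain of invariant divisors in a half-plane (Lemma~\ref{lem_chain}).
This lemma serves for every group, and it reduces the search for polygons to a few linear inequalities.
Colors which are not vertices are added afterwards as markings.

The tools themselves are not new.
Dividing by the torus of equivariant automorphisms is standard, see \cite{AKP}, and \cite{Pas08} in the horospherical case.
Our lifts are an elementary variant of Luna's augmentations \cite[\S 6]{Luna}.
The encoding of a polygon by a cyclic word comes from the theory of toric surfaces \cite[\S 2.5]{Ful}.
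As in \cite{DM}, we rely on the local structure theorem, on Akhiezer's list in rank one, and on \cite{GH}.
No result of \cite{DM} is used in the proof.

Section~\ref{sec_prelim} states the results that we quote, and Section~\ref{sec_homogeneous} describes the open orbits.
Section~\ref{sec_chains} contains the lemma on chains.
Sections~\ref{sec_horo}, \ref{sec_half} and~\ref{sec_quadrant} classify the actions of rank two with zero, one and two spherical roots.
Section~\ref{sec_rank_one} treats rank one and adds up the results.
The appendix compares our numbers with those of \cite{DM}.

\section{Background on spherical varieties}
\label{sec_prelim}

\subsection{Notation}

The ground field is \(\bbC\).
Let \(G\) be a connected reductive group, with Borel subgroup \(B\), simple roots \(\alpha_i\) and fundamental weights \(\varpi_i\).
Let \(\Gs\) be the simply connected cover of its derived group.
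A normal \(G\)-variety is \emph{spherical} if it has a dense \(B\)-orbit.

\begin{defn}
\label{def_action}
An \emph{action} is a pair \((G,X)\), where \(X\) is a locally factorial Fano variety which is spherical under a faithful action of \(G\).
As in \cite{DM}, we require \(G\) to contain the neutral component of the group \(\Aut^G(O)\) of equivariant automorphisms of the open orbit \(O\).
An isomorphism of actions is an isomorphism of groups together with a compatible isomorphism of varieties.
Groups are named by a finite cover \(\Gs\times\bbG_m^n\).
\end{defn}

\subsection{Invariants of the open orbit}

Let \(O\) be a spherical homogeneous space.
The weights of the \(B\)-eigenvectors in \(\bbC(O)\) form a lattice \(M\), whose rank is the \emph{rank} of \(O\).
Let \(N\) be the dual lattice.
Restriction to these eigenvectors identifies the \(G\)-invariant \(\bbQ\)-valued valuations with a cone \(\cV\subset N\otimes\bbQ\).

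The \emph{colors} are the \(B\)-stable prime divisors of \(O\).
They form a finite set \(\cD\), and orders of vanishing define a map \(\rho:\cD\to N\).
Let \(\zeta(D)\) be the set of simple roots whose minimal parabolic subgroup moves \(D\), and let \(P\) be the stabilizer of the open \(B\)-orbit.
We use the following standard facts, for which \cite{Tim} is a general reference.

\begin{prop}
\label{prop_standard}
\leavevmode
\begin{enumerate}
\item \cite{BLV} We have \(\dim O=\rank O+\dim G/P\) and \(M\subset X^*(P)\). A simple factor of \(G\) lies in \(P\) if and only if it acts trivially on \(O\). The spaces of rank zero are the flag varieties.
\item \cite{Bri90} The cone \(\cV\) is defined by the inequalities \(\sigma\leq 0\), where \(\sigma\) runs over a linearly independent set \(\Sigma\) of primitive elements of \(M\), the \emph{spherical roots}. These are non-negative combinations of simple roots, with pairwise non-positive scalar products.
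\item \cite{BP} The group \(\Aut^G(O)\) is diagonalizable, of dimension \(\dim(\cV\cap-\cV)\).
\item \cite{Kno91} An equivariant map of spherical homogeneous spaces induces a surjection of valuation cones.
\end{enumerate}
\end{prop}

Write \(\bbS^n=\SO_{n+1}/\SO_n\) for the smooth affine quadric, and put \(\barS^n=\bbS^n/\{\pm1\}\).

\begin{prop}[\cite{Akh}, see also \cite{Kno14}]
\label{prop_akhiezer}
A spherical homogeneous space of rank one with \(\Sigma\neq\emptyset\) has the form \(G\times_QY'\).
Here \(Q\subseteq G\) is parabolic and acts on \(Y'\) through a surjection onto a semisimple group \(G'\), and \((G',Y')\) belongs to an explicit list.
The members of that list of dimension at most four are \(\bbS^n\) and \(\barS^n\) for \(2\leq n\leq4\), and \(\SL_3/\GL_2\).
\end{prop}

\subsection{Fano embeddings and polytopes}

Let \(D\) be a color and \(\alpha\in\zeta(D)\).
The \emph{multiplicity} \(m_D\) is \(1\) if \(\alpha\) or \(2\alpha\) lies in \(\Sigma\).
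Otherwise it is \(\langle\alpha^\vee,\kappa\rangle\), where \(\kappa\) is the sum of the roots of the unipotent radical of \(P\).
On a flag variety, the \(m_D\) are the coefficients of the anticanonical class.
We call \(p_D=\rho(D)/m_D\) the \emph{point} of \(D\).

\begin{defn}
\label{def_admissible}
Let \(\Omega\subset N\otimes\bbQ\) be a convex polytope with \(0\) in its interior.
A facet is \emph{supported} if it meets the interior of \(\cV\).
We call \(\Omega\) \emph{admissible} if:
\begin{enumerate}
\item it contains every \(p_D\), and every vertex which is not a \(p_D\) lies in \(N\cap\cV\);
\item for each supported facet \(F\), the vectors \(\rho(D)\) of the colors with \(p_D\in F\), together with the vertices of \(F\) which are not points of colors, are pairwise distinct and form a basis of \(N\).
\end{enumerate}
\end{defn}

\begin{prop}[\cite{GH,Bri89}]
\label{prop_GH}
The locally factorial Fano embeddings of \(O\), up to isomorphism of embeddings, correspond bijectively to the admissible polytopes.
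The polytope of \(X\) is the convex hull of the \(p_D\) and of the valuations of the \(G\)-stable prime divisors of \(X\).
\end{prop}

This is \cite[Theorem~1.9]{GH} combined with the criterion for local factoriality \cite[Proposition~3.1]{Bri89}.
The same combination is the starting point of \cite{DM}.

\section{The open orbits}
\label{sec_homogeneous}

\subsection{Reduction to the base}

\begin{defn}
A \emph{base} is a spherical homogeneous space \(Y\) of a semisimple simply connected group \(\Gs\), acting with finite kernel, such that \(\Aut^{\Gs}(Y)\) is finite.
We allow \(Y\) to be a point.
A \emph{lift} of \(Y\) consists of a lattice \(N\), a surjection \(\pi:N\to N_Y\), and any map \(\rho:\cD_Y\to N\) with \(\pi\circ\rho=\rho_Y\).
\end{defn}

\begin{prop}
\label{prop_lift}
The faithful spherical homogeneous spaces \((G,O)\) with \(G\supset\Aut^G(O)^0\) are the principal torus bundles over bases.
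The base of \(O\) is \(Y=O/\Aut^G(O)^0\).

Up to isomorphism, principal torus bundles over \(Y\) correspond bijectively to lifts of \(Y\).
The bundle attached to \((N,\pi,\rho)\) has lattice \(N\), colors \(\cD_Y\), color map \(\rho\) and valuation cone \(\pi^{-1}(\cV_Y)\).
Its \(\Sigma\), \(\zeta\) and \(m_D\) are those of \(Y\).
\end{prop}

\begin{proof}
Let \(Y\) be any spherical homogeneous space of \(\Gs\).
Invertible functions on \(Y\) are constant, and each line bundle on \(Y\) has a unique \(\Gs\)-linearization \cite{KKLV}.
So if \(O\to Y\) is a principal bundle under a torus \(C\), then \(\Gs\times C\) acts transitively on \(O\).
Let \(G\) be its image in \(\Aut(O)\).
The Borel orbits in \(O\) are the preimages of those in \(Y\).
Hence \(O\) is spherical, with the same colors, the same \(\zeta\) and the same \(G/P\) as \(Y\).

Principal \(C\)-bundles correspond to homomorphisms \(X^*(C)\to\Pic(Y)\), \(\chi\mapsto L_\chi\), where the rational sections of \(L_\chi\) are the rational functions on \(O\) of \(C\)-weight \(\chi\).
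Such a section is a Borel eigenvector exactly when its divisor is a combination of colors, and the divisor determines it up to a scalar.
Therefore
\begin{equation}
\label{eq_fiber}
M=X^*(C)\times_{\Pic(Y)}\bbZ^{\cD},
\end{equation}
and the components of the second projection are the \(\rho(D)\).
The open Borel orbit of \(Y\) is affine with trivial class group, so there is an exact sequence
\[ 0\longrightarrow M_Y\longrightarrow\bbZ^{\cD}\longrightarrow\Pic(Y)\longrightarrow0. \]
Thus \(M\) contains \(M_Y\) with free quotient \(X^*(C)\), and \(M\to\bbZ^{\cD}\) extends \(M_Y\to\bbZ^{\cD}\).
The dual of these data is a lift.
Conversely, a lift induces a map \(M/M_Y\to\Pic(Y)\), hence a torus bundle, and \eqref{eq_fiber} holds by the five lemma.
The two constructions are mutually inverse.

A one-parameter subgroup \(\lambda\) of \(C\) gives an invariant valuation, namely the order at \(t=0\) of \(f(\lambda(t)x)\) for general \(x\).
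So \(\cV\) contains \(\ker\pi\).
As \(\pi(\cV)=\cV_Y\), we get \(\cV=\pi^{-1}(\cV_Y)\), and the claims on \(\Sigma\) and \(m_D\) follow.
By Proposition~\ref{prop_standard}, we have \(C=\Aut^G(O)^0\) if and only if \(\Aut^{\Gs}(Y)\) is finite, and \(\Gs\) has finite kernel on \(O\) if and only if it has finite kernel on \(Y\).

Finally, let \((G,O)\) be as in the statement.
The torus \(C=\Aut^G(O)^0\) is the connected center of \(G\) and acts freely on \(O\).
So \(O\to O/C\) is a bundle of the kind just studied.
\end{proof}

\begin{rem}
The embedding \(M\subset X^*(B)\) is read from \eqref{eq_fiber}.
The element \((\chi,\sum n_DD)\) has weight \(\chi+\sum n_D\omega_D\), where \(\omega_D\) is the weight of the canonical section of \(\mathcal{O}_Y(D)\).
This weight is the sum of the \(\varpi_i\) with \(\alpha_i\in\zeta(D)\), doubled if \(2\alpha_i\in\Sigma\) \cite[\S 30]{Tim}.
A base and a lift therefore give the full combinatorial data \((M,\Sigma,\cD,\rho,\zeta)\).
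\end{rem}

Note that \(\dim O-\dim Y=\rank O-\rank Y\).
We now list the bases of dimension at most four and rank at most two.

\subsection{Bases of rank zero}
\label{sec_flags}

The flag varieties of simple groups in dimension at most four are as follows.
We denote the smooth projective quadric by \(Q^n\), and we record the multiplicities where they will be needed.
\[
\begin{array}{cl}
\toprule
\dim & \text{variety, group and multiplicities}\\
\midrule
1 & \bbP^1,\ \SL_2,\ (2)\\
2 & \bbP^2,\ \SL_3,\ (3)\\
3 & \bbP^3,\ \SL_4,\ (4);\quad \bbP^3,\ \Sp_4,\ (4);\quad Q^3,\ \Sp_4,\ (3);\quad \SL_3/B,\ (2,2)\\
4 & \bbP^4,\ \SL_5;\quad Q^4,\ \SL_4;\quad \Sp_4/B\\
\bottomrule
\end{array}
\]
Taking products gives \(1\), \(2\), \(4+2=6\) and \(3+4+3=10\) flag varieties in dimensions \(1\), \(2\), \(3\) and \(4\).
This is the first row of Theorem~\ref{thm_main}.

\subsection{Bases of rank one}

Let \(Z\) and \(\bar Z\) be the spaces of ordered and of unordered pairs of distinct points of \(\bbP^2\).

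\begin{prop}
\label{prop_base_one}
The bases of rank one and dimension at most four are the spaces below and their products with flag varieties, within this bound on the dimension.
We identify \(N_Y\) with \(\bbZ\) by means of the spherical root \(\sigma\).
The colors of a flag factor have \(\rho_Y=0\) and keep their multiplicities.
\[
\begin{array}{cccl}
\toprule
Y & \Gs & \sigma & \text{colors } (\rho_Y(D),\,m_D;\ \zeta(D))\\
\midrule
\bbS^2 & \SL_2 & \alpha_1 & (1,1;\alpha_1)\text{ twice}\\
\barS^2 & \SL_2 & 2\alpha_1 & (2,1;\alpha_1)\\
\bbS^3 & \SL_2^2 & \frac12(\alpha_1+\alpha_2) & (1,2;\alpha_1,\alpha_2)\\
\barS^3 & \SL_2^2 & \alpha_1+\alpha_2 & (2,2;\alpha_1,\alpha_2)\\
\bbS^4 & \Sp_4 & \alpha_1+\alpha_2 & (1,3;\text{the long simple root})\\
\barS^4 & \Sp_4 & 2(\alpha_1+\alpha_2) & (2,3;\text{the long simple root})\\
\SL_3/\GL_2 & \SL_3 & \alpha_1+\alpha_2 & (1,2;\alpha_1),\ (1,2;\alpha_2)\\
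Z & \SL_3 & \alpha_1 & (1,1;\alpha_1)\text{ twice},\ (-1,2;\alpha_2)\\
\bar Z & \SL_3 & 2\alpha_1 & (2,1;\alpha_1),\ (-2,2;\alpha_2)\\
\bottomrule
\end{array}
\]
\end{prop}

\begin{proof}
Write \(Y=\Gs\times_QY'\) as in Proposition~\ref{prop_akhiezer}.
If every simple factor of \(G'\) comes from a simple factor of \(\Gs\) contained in \(Q\), then \(Y=(\Gs/Q)\times Y'\).
Otherwise \(Q\) meets some simple factor of \(\Gs\) in a proper parabolic subgroup which is not a Borel subgroup.
Since \(\dim Y'\geq2\), this forces \(\Gs/Q=\bbP^2\), \(\dim Y'=2\) and \(\Gs=\SL_3\).
Now \(\bbS^2\) and \(\barS^2\) parametrize the ordered and unordered pairs of distinct points on a line, so \(Y\) is \(Z\) or \(\bar Z\).

To compute the data, view \(\SL_3/\GL_2\) as the space of non-incident pairs \((x,\xi)\) of a point and a line in \(\bbP^2\).
On \(\bbS^n\), \(\SL_3/\GL_2\) and \(Z\) respectively, consider the \(B\)-eigenfunctions
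\[ f=z,\qquad f=\frac{x_3\,\xi_1}{\langle\xi,x\rangle},\qquad f=\frac{x_3\,x_3'}{x_2x_3'-x_3x_2'}, \]
where \(z\) is the isotropic linear form of highest weight.
In each case \(B\) is transitive on the complement of the zeros and poles of \(f\), so these are the colors.
They are all simple, so the weight of \(f\) generates \(M_Y\).
The divisor \(\{z=0\}\) has two components for \(n=2\) and one for \(n>2\).
Moreover \(f\) has a pole along an invariant divisor of a completion, namely the quadric at infinity, the incidence variety, or the blown-up diagonal.
So its weight is \(\sigma\).

The spaces \(\barS^n\) and \(\bar Z\) are quotients by a free involution which changes the sign of \(f\), so for them \(f\) is replaced by \(f^2\).
On \(\bbS^2\) and on \(Z\), the involution exchanges the two components of \(\{f=0\}\).
\end{proof}

\subsection{Bases of rank two}

Put \(\Lambda=\{(x,y)\in\bbZ^2\mid x\equiv y \bmod 2\}\).
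Let \(\SL_2^2\) act on \(\SL_2\times\bbP^1\) and on \(\PGL_2\times\bbP^1\) by \((g_1,g_2)\cdot(g,\ell)=(g_1gg_2^{-1},g_1\ell)\).

\begin{prop}
\label{prop_base_two}
There are six bases of rank two and dimension at most four, all under \(\SL_2^2\).
With the spherical roots as coordinates on \(N_Y\), their data are as follows.
All multiplicities are \(1\), and \(\alpha_i\in\zeta(D)\) exactly when the \(i\)-th coordinate of \(\rho_Y(D)\) is positive.
\[
\begin{array}{cccl}
\toprule
Y & \Sigma & N_Y & \rho_Y(D)\\
\midrule
\bbS^2\times\bbS^2 & \alpha_1,\alpha_2 & \bbZ^2 & (1,0)\text{ twice},\ (0,1)\text{ twice}\\
\barS^2\times\bbS^2 & 2\alpha_1,\alpha_2 & \bbZ^2 & (2,0),\ (0,1)\text{ twice}\\
\barS^2\times\barS^2 & 2\alpha_1,2\alpha_2 & \bbZ^2 & (2,0),\ (0,2)\\
(\bbS^2\times\bbS^2)/\{\pm1\} & 2\alpha_1,2\alpha_2 & \Lambda & (2,0),\ (0,2)\\
\SL_2\times\bbP^1 & \alpha_1,\alpha_2 & \Lambda & (1,1),\ (1,-1),\ (-1,1)\\
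\PGL_2\times\bbP^1 & \alpha_1,\alpha_2 & \bbZ^2 & (1,1),\ (1,-1),\ (-1,1)\\
\bottomrule
\end{array}
\]
\end{prop}

\begin{proof}
Here \(\dim\Gs/P\leq2\), and \(X^*(P)\) has rank at least two.
So \(\Gs=\SL_2^2\) and \(Y=\Gs/H\) with \(\dim H=2\).
The group \(H^0\) is solvable, so we may assume that \(H^0\subset B_1\times B_1\), where \(B_1=TU\) is the upper triangular subgroup of \(\SL_2\).

Suppose that \(H\) contains \(U\times1\).
This is then the unipotent radical of the normal subgroup \(H\cap(\SL_2\times1)\), so \(H\subset B_1\times\SL_2\).
Commutators of \(T\times1\) with \(H\) lie in \(U\times1\), so \(T\times1\) normalizes \(H\).
As \(N(H)/H\) is finite, we get \(H^0=B_1\times1\), which is not spherical.
The same argument excludes \(1\times U\).

Up to conjugation, the unipotent radical of \(H^0\) is therefore trivial or \(\diag U\), and \(H^0\) is \(T\times T\) or \(\diag B_1\).
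The groups \(N(H^0)/H^0\) are \((\bbZ/2)^2\) and \(\bbZ/2\) respectively.
Up to exchanging the factors, their subgroups give the six spaces, each with \(N(H)/H\) finite.
By Proposition~\ref{prop_standard}(2), the two spherical roots are proportional to \(\alpha_1\) and \(\alpha_2\).

The first three rows follow from Proposition~\ref{prop_base_one}.
In the fourth, \(-1\) changes the sign of the eigenfunctions of weights \(\alpha_1\) and \(\alpha_2\), so \(M_Y\) is generated by \(\alpha_1\pm\alpha_2\), and the colors are identified in pairs.

On \(\SL_2\times\bbP^1\), use coordinates \(\bigl(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\bigr)\) and \([s:t]\).
Outside the three prime divisors \(c=0\), \(t=0\) and \(at=cs\), the group \(U\times U\) moves both \(\ell\) and \(g^{-1}\ell\) to \([0:1]\).
Then \(T\times T\) is transitive on the remaining parameters \(a,c\neq0\).
So these divisors are the colors, and \(M_Y\) is generated by the weights \(\varpi_1\pm\varpi_2\) of \(c\) and \(t/(at-cs)\).
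This gives the fifth row.
The involution \(g\mapsto-g\) changes the sign of both functions, which gives the sixth.
\end{proof}

\subsection{Isomorphisms}

\begin{cor}
\label{cor_dictionary}
Fix one of the bases \(Y\) above.
The actions of dimension at most four with base \(Y\) correspond to the lifts of \(Y\) equipped with an admissible polytope.
Two of them are isomorphic if and only if some isomorphism of the lattices \(N\) matches the cones \(\cV\), the polytopes \(\Omega\), and the multisets of pairs \((\rho(D),m_D)\).
\end{cor}

\begin{proof}
The first claim follows from Propositions~\ref{prop_GH} and~\ref{prop_lift}.
An isomorphism of actions can be composed with an element of the group so as to match the Borel subgroups, and it then induces a lattice isomorphism as stated.

For the converse there is nothing to prove if \(Y\) is a flag variety of dimension four.
In the other cases, by Proposition~\ref{prop_lift}, it suffices to see that each automorphism of \((N_Y,\cV_Y,\cD,\rho_Y,m)\) comes from an automorphism of \((\Gs,Y)\).
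The tables show that these automorphisms are generated by the following: exchanging two isomorphic factors (including the two factors of \(\SL_2^2\) in Proposition~\ref{prop_base_two}), duality on \(\SL_3/B\) and on \(\SL_3/\GL_2\), and the involutions of \(\bbS^2\) and \(Z\).
\end{proof}

\section{Conventions, and chains of vertices}
\label{sec_chains}

In Sections~\ref{sec_chains} to~\ref{sec_quadrant}, \(N\) has rank two and \(\Omega\) is an admissible polygon.
The cones over the supported edges cover \(\cV\).

We write each vertex as \(v/m(v)\), where \((v,m(v))=(\rho(D),m_D)\) if the vertex is the point of a color \(D\), and \(m(v)=1\) otherwise.
\emph{We name the vertex by the lattice vector \(v\).}
It is \emph{light} if \(m(v)=1\), and \emph{heavy} otherwise.
An edge is \emph{unimodular} if its two vectors form a basis of \(N\).
Supported edges are unimodular.

Let \(u,v,w\) be consecutive vertices joined by unimodular edges.
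Then \(u+w=a(v)v\) for an integer \(a(v)\).
Evaluating the equation of the first edge at \(w/m(w)\) shows that strict convexity at \(v\) means
\begin{equation}
\label{eq_convex}
a(v)\,m(v)<m(u)+m(w).
\end{equation}
For three light vertices this reads \(a(v)\leq1\).

A closed polygonal line which turns once, monotonically, around the origin bounds a convex polygon as soon as it is convex at each vertex.
Strict convexity is automatic at an extreme point of its convex hull.
This is how we check that the polygons listed below exist.

\begin{lem}
\label{lem_chain}
Let \(e,v_1,\ldots,v_k\) be consecutive vertices joined by unimodular edges, with \(k\geq1\) and \(m(e)\leq2\).
Assume that the \(v_i\) are light and lie strictly on one side of the line \(\bbQ e\).
In the coordinates where \(e=(1,0)\) and \(v_1=(0,-1)\), the chain \(v_1,\ldots,v_k\) is one of
\[
\begin{array}{ll@{\qquad}ll}
\cI: & (0,-1) & \cIII: & (0,-1),\ (-1,-2)\\
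\cII: & (0,-1),\ (-1,-1) & \cIV: & (0,-1),\ (-1,-2),\ (-1,-1).
\end{array}
\]
Only \(\cI\) and \(\cII\) occur if \(e\) is light, or if \(v_k\) is joined to a light vertex \(-e\) by a unimodular edge.
\end{lem}

\begin{proof}
If \(k\geq2\), then \(v_2=(-1,-a(v_1))\), and \(1\leq a(v_1)\leq m(e)\) by \eqref{eq_convex}.
For \(1<i<k\), the integer \(a(v_i)\) is positive because \(v_{i-1},v_i,v_{i+1}\) lie in an open half-plane, so it equals \(1\).
Hence \(v_3=v_2-v_1=(-1,1-a(v_1))\) if \(k\geq3\), which requires \(a(v_1)=2\).
A fourth vertex would be \(v_3-v_2=(0,1)\), which is on the wrong side.
Finally, if \(-e\) follows \(v_k\), then the last edge is not unimodular for \(\cIII\), and \(a(v_3)=2\) for \(\cIV\).
\end{proof}

Applying the lemma with \(e=v_1\) gives the following.

\begin{cor}
\label{cor_acute}
Let \(v_1,\ldots,v_k\), with \(k\geq2\), be consecutive light vertices in an open half-plane, joined by unimodular edges.
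Then \((v_1,v_k)\) is a basis of \(N\), and either \(k=2\), or \(k=3\) and \(v_2=v_1+v_3\).
\end{cor}

In the coordinates of Lemma~\ref{lem_chain}, the edge from \(e\) to \(v_1\) has equation \(m(e)x-y=1\).
So if the other neighbor of \(e\) is the point \((x,h)/\mu\), with \(h>0\), then strict convexity at \(e\) means
\begin{equation}
\label{eq_right}
m(e)\,x<h+\mu.
\end{equation}
Similarly, if the chain ends at a light vertex \(-e\) whose other neighbor is \((x,h)/\mu\), then strict convexity at \(-e\) means
\begin{equation}
\label{eq_left}
x>-h-\mu\quad\text{for }\cI,\qquad\qquad x>-\mu\quad\text{for }\cII.
\end{equation}
The reflection which preserves the chain and exchanges \(e\) with \(-e\) acts on \((x,h)\) by
\begin{equation}
\label{eq_reflection}
x\mapsto-x\quad\text{for }\cI,\qquad\qquad x\mapsto h-x\quad\text{for }\cII.
\end{equation}

\begin{lem}
\label{lem_marking}
Let \(D\) be a color with \(\rho(D)\in\cV\) whose point is not a vertex.
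The only condition that admissibility puts on \(\rho(D)\) is the following.
\begin{enumerate}
\item If \(m_D=2\), then \(\rho(D)\) is \(0\) or a light vertex.
\item If \(m_D=3\) and all vertices are light, then \(\rho(D)\) is \(0\), a vertex, twice a vertex, or the sum of the two vertices of a supported edge.
\end{enumerate}
\end{lem}

\begin{proof}
Write \(\rho(D)=nv+n'v'\), where \(v,v'\) are the vertices of a supported edge and \(n,n'\in\bbZ_{\geq0}\).
By Definition~\ref{def_admissible}, the condition is that \(p_D\) be interior to \(\Omega\).
This means \(n\,m(v)+n'm(v')<m_D\).
\end{proof}

\section{Rank two actions over a flag variety}
\label{sec_horo}

The base is a point, \(\bbP^1\), \(\bbP^2\) or \(\bbP^1\times\bbP^1\).
Every edge is supported, and the heavy vertices are the points of colors which are vertices.
A polygon is determined by the cyclic word of its integers \(a(v)\), in which we underline the heavy vertices.
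Isomorphisms of polygons correspond to rotations and reversals of words.

\subsection{Polygons}

Without heavy vertices, \(\Omega\) is the polygon of one of the five toric del Pezzo surfaces.
We record the numbers of their vertices, edges and diagonals up to symmetry.
\begin{equation}
\label{eq_delpezzo}
\begin{array}{lccc}
\toprule
\text{word} & \text{vertices} & \text{edges} & \text{diagonals}\\
\midrule
(-1,-1,-1) & 1&1&0\\
(0,0,0,0) & 1&1&1\\
(0,1,0,-1) & 3&2&2\\
(0,0,1,1,1) & 3&3&3\\
(1,1,1,1,1,1) & 1&1&2\\
\midrule
\text{total} & 9&8&8\\
\bottomrule
\end{array}
\end{equation}

\begin{prop}
\label{prop_one_heavy}
There are \(2\mu+3\) polygons with exactly one heavy vertex, of multiplicity \(\mu\):
\begin{gather*}
(\hv{-1},-1,-1),\qquad(\hv{-1},0,1,0),\\
(\hv0,x,0,-x)\ \ (0\leq x\leq\mu),\qquad(\hv0,x,1,1,1-x)\ \ (1\leq x\leq\mu).
\end{gather*}
\end{prop}

\begin{proof}
Let \(c\) be the heavy vertex and \(u,w\) its neighbors.
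By \eqref{eq_convex}, \(a(c)\leq0\).
If \(a(c)<0\), all light vertices lie in the strictly convex cone spanned by \(u\) and \(w\).
By Corollary~\ref{cor_acute}, \(u+w\) is primitive, so \(a(c)=-1\) and we get the first two words.
If \(a(c)=0\), then \(w=-u\), and Lemma~\ref{lem_chain} with \(e=u\) gives chain \(\cI\) or \(\cII\), with \(c=(x,1)\).
The ranges of \(x\) follow from \eqref{eq_right}--\eqref{eq_reflection}.
All these words satisfy \eqref{eq_convex}.
\end{proof}

For \(\mu=2\), the first three words in this list are symmetric about the heavy vertex, and the last four are not.
The number of light vertices of these seven polygons, up to symmetry, is therefore
\begin{equation}
\label{eq_19}
1+2+2+3+3+4+4=19.
\end{equation}

\begin{prop}
\label{prop_two_heavy}
There are \(16\) polygons with exactly two heavy vertices, both of multiplicity two:
\[
\begin{array}{ll@{\qquad}ll}
(\hv0,x,\hv0,-x) & 0\leq x\leq3, & (\hv{-1},\hv{-1},-1), & \\[2pt]
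(\hv x,\hv0,-x,0) & -2\leq x\leq1, & (\hv x,\hv0,1-x,1,1) & -1\leq x\leq1,\\[2pt]
(\hv1,\hv1,1-x,0,x) & 1\leq x\leq2, & (\hv1,\hv1,2-x,1,1,x) & 1\leq x\leq2.
\end{array}
\]
\end{prop}

\begin{proof}
Let \(c,c'\) be the heavy vertices, and put \(a=a(c)\), \(a'=a(c')\).
If they are not adjacent, then \(a,a'\leq0\).
So the two edges at \(c\) subtend an angle of at least \(180^\circ\) at the origin, and so do the two edges at \(c'\).
Both angles are then flat, which gives the first family.

If they are adjacent, take \(c=(1,0)\) and \(c'=(0,1)\).
Their other neighbors are \(u=(a,-1)\) and \(u'=(-1,a')\), and \(a,a'\leq1\) by \eqref{eq_convex}.
The light vertices run from \(u'\) to \(u\), inside the closed half-plane where the sum of the coordinates is at most zero.

If \(a=a'=1\), then \(u'=-u\).
By Lemma~\ref{lem_chain}, the remaining vertices are \((x-1,-x)\), and possibly \((x-2,1-x)\), for some integer \(x\).
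These are the last two families.

Otherwise the light vertices lie in an open half-plane.
Either \(u=u'\), which gives the triangle, or Corollary~\ref{cor_acute} applies and \(1-aa'=\det(u',u)=1\).
We may then assume \(a'=0\), and the only possible further vertex is \(u+u'\).
These are the two middle families.

In each family, the range of \(x\) is given by \eqref{eq_convex}, up to reversal of the word.
\end{proof}

\subsection{Placing the colors}

\begin{prop}
\label{prop_horo}
Over a point, \(\bbP^1\), \(\bbP^2\) and \(\bbP^1\times\bbP^1\) there are respectively \(5\), \(21\), \(40\) and \(81\) actions of rank two.
\end{prop}

\begin{proof}
We apply Lemma~\ref{lem_marking} and use the totals in \eqref{eq_delpezzo}.
Over \(\bbP^1\), the vector \(\rho(D)\) is \(0\), a light vertex or a heavy vertex.
This gives \(5+9+7=21\).

Over \(\bbP^2\), it is \(0\), a light vertex, twice a light vertex, the sum of two adjacent light vertices, or a heavy vertex.
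This gives \(5+9+9+8+9=40\).

Over \(\bbP^1\times\bbP^1\) there are two interchangeable colors of multiplicity two.
Without heavy vertices, their vectors are both zero, or zero and a vertex, or the same vertex, or the ends of an edge, or the ends of a diagonal.
This gives \(5+9+9+8+8=39\).
With one heavy vertex, the other vector is zero or a light vertex, which gives \(7+19=26\) by \eqref{eq_19}.
Two heavy vertices give \(16\).
The sum is \(81\).
\end{proof}

\section{Rank two actions over a base of rank one}
\label{sec_half}

\subsection{Combinatorial data}

The base has dimension at most three, so it is one of \(\bbS^2\), \(\barS^2\), \(\bbS^3\), \(\barS^3\), \(\bbP^1\times\bbS^2\) and \(\bbP^1\times\barS^2\).
Take \(N=\bbZ^2\) with \(\pi(x,y)=y\), so that \(\cV=\{y\leq0\}\).

The colors of the factor \(\bbS^n\) or \(\barS^n\) will be called \emph{upper colors}.
There are two for \(\bbS^2\), and one otherwise.
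Each has multiplicity \(\mu\) and vector \((x,h)\), where the \emph{abscissa} \(x\) is an arbitrary integer and \((h,\mu)\) is given by Proposition~\ref{prop_base_one}.
Their points are exactly the vertices with \(y>0\), and convexity at these vertices is automatic.
A factor \(\bbP^1\) adds a color \(D_0\) of multiplicity two on the axis \(y=0\).
We disregard \(D_0\) for the moment, unless its point is a vertex.

The vertices \(v_1,\ldots,v_k\) with \(y<0\) are light, and the supported edges are those containing one of them.
We say that \(\Omega\) has \emph{type} A, B or C if it has two, one or no vertices on the axis.

\subsection{Polygons}

In types A and B, choose a vertex \(e\) on the axis, taking the heavy one if there is one.
Lemma~\ref{lem_chain} then fixes the coordinates.
Thus the pair \((\Omega,e)\) is described uniquely by its chain and by the multiset of abscissas of the upper colors.

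\begin{prop}
\label{prop_AB}
The pairs \((\Omega,e)\) are given by the table below.
In type A, the abscissas are arbitrary integers in the stated interval.
In type B, they are listed after the chain.
\[
\begin{array}{ccc|ccc|l}
\toprule
 & (h,\mu) & m(e) & \text{A, }\cI & \text{A, }\cII & \#\text{A} & \text{B}\\
\midrule
\bbS^2 & (1,1) & 1 & [-1,1] & [0,1] & 6+3 & \cI\{-1,0\},\ \cI\{-1,1\},\ \cII\{0,1\}\\
 & & 2 & [-1,0] & \{0\} & 3+1 & \cI\{-1,0\}\\
\barS^2 & (2,1) & 1 & [-2,2] & [0,2] & 5+3 & \cI\{-1\},\ \cII\{1\}\\
 & & 2 & [-2,1] & [0,1] & 4+2 & \cI\{-1\},\ \cII\{1\},\ \cIV\{1\}\\
\bbS^3 & (1,2) & 1 & [-2,2] & [-1,2] & 5+4 & \cI\{-1\},\ \cII\{0\}\\
\barS^3 & (2,2) & 1 & [-3,3] & [-1,3] & 7+5 & \cI\{-1\},\ \cII\{1\}\\
\bottomrule
\end{array}
\]
\end{prop}

\begin{proof}
In type A, the vertex \(-e\) is light, so the chain is \(\cI\) or \(\cII\).
No upper color lies on a supported edge, and the only conditions are \eqref{eq_right} and \eqref{eq_left}.

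In type B, a supported edge joins \(v_k\) to an upper color \((x,h)\).
For the chains \(\cI\), \(\cII\), \(\cIII\), \(\cIV\) respectively, unimodularity of this edge means
\[ x=-1,\qquad x=h-1,\qquad x=(h-1)/2,\qquad x=h-1. \]
In particular \(\cIII\) requires \(h=1\).
Then \(a(v_k)\) equals \(-h\), \(1-h\), \(0\), \(2-h\), so convexity holds at \(v_k\).
A second upper color must have abscissa greater than \(x\), since two colors cannot share a vertex of a supported edge.
The remaining conditions are \eqref{eq_right} for the largest abscissa, and \(m(e)=2\) for \(\cIII\) and \(\cIV\).
This gives the last column.
\end{proof}

\begin{prop}
\label{prop_C}
Up to isomorphism, the polygons of type C are as follows.
\begin{enumerate}
\item For \(\bbS^3\) there are none.
\item For \(\barS^2\) and \(\barS^3\) there are two: the color is \((1,2)\) and the chain is \(\cII\) or \(\cIV\).
\item For \(\bbS^2\) there are five. Either the colors are \((\pm1,1)\) and the chain is \(\cI\), or the colors are \((0,1)\), \((1,1)\) and the chain is \(\cII\), \(\cIII\), \(\cIV\) or the single vertex \((-1,-2)\).
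\end{enumerate}
\end{prop}

\begin{proof}
Put \(v=v_1\), \(w=v_k\), \(d=-\pi(v)\) and \(d'=-\pi(w)\).
If \(k\geq2\), then Corollary~\ref{cor_acute} shows that \((v,w)\) is a basis, and that only \(v+w\) can lie between them.

Suppose that there is one upper color, with vector \(c\).
Then \(k\geq2\), and the primitive vector \(v+w\) is a multiple of \(c\).
So \(c=-v-w\) and \(h=d+d'\).
This forces \(h=2\) and \(d=d'=1\), which gives (1) and (2).

For \(\bbS^2\), the vertices \(v\) and \(w\) are joined by supported edges to distinct colors \(c\) and \(c'\), with \(\pi(c)=\pi(c')=1\).
If \(k=1\), then \(c+c'=a(v)v\), so \(d\) is \(1\) or \(2\).
These are the two triangles.
If \(k\geq2\), write \(c=av-w\) and \(c'=a'w-v\).
By \eqref{eq_convex}, we have \(a,a'\leq1\) if \(k=2\), and \(a,a'\leq0\) if \(k=3\).
Applying \(\pi\) gives \(ad=d'-1\) and \(a'd'=d-1\).
Up to symmetry, \((a,a',d,d')\) is therefore \((0,0,1,1)\) or \((1,0,1,2)\).
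The first solution gives \(\cII\) and \(\cIV\), and the second gives \(\cIII\).

All the listed polygons satisfy \eqref{eq_convex} at the \(v_i\), and the values \(\pi(v_i)\) distinguish them.
\end{proof}

\subsection{Counting the actions}

\begin{prop}
\label{prop_half}
Over \(\bbS^2\), \(\barS^2\), \(\bbS^3\), \(\barS^3\), \(\bbP^1\times\bbS^2\) and \(\bbP^1\times\barS^2\) there are respectively \(14\), \(9\), \(7\), \(11\), \(31\) and \(28\) actions of rank two.
\end{prop}

\begin{proof}
For the first four bases \(m(e)=1\).
In type A we must forget the choice of \(e\), that is, divide by the reflection \eqref{eq_reflection}.
This leaves \(4+2\), \(3+2\), \(3+2\) and \(4+3\) polygons.
Adding types B and C gives
\[ 6+3+5=14,\qquad5+2+2=9,\qquad5+2+0=7,\qquad7+2+2=11. \]

For the last two bases, Lemma~\ref{lem_marking} shows that \(\rho(D_0)\) is \(0\), a light vertex on the axis, or a heavy vertex on the axis.
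The first case repeats the count just made.
In the other two we take \(e=\rho(D_0)\) and count all the pairs \((\Omega,e)\) in Proposition~\ref{prop_AB}.
The totals are
\[ 14+(9+3)+(4+1)=31,\qquad 9+(8+2)+(6+3)=28. \qedhere \]
\end{proof}

\section{Rank two actions over a base of rank two}
\label{sec_quadrant}

Here \(O=Y\), and we use the coordinates of Proposition~\ref{prop_base_two}.
The cone \(\cV\) is the negative quadrant.
All vertices are light, and the point of every color is a vertex.
So it remains to find the set \(E\) of vertices in \(\cV\).

\begin{prop}
\label{prop_quadrant}
There are \(13\) actions of rank two over a base of rank two.
Their sets \(E\) are:
\[
\begin{array}{cl}
\toprule
\bbS^2\times\bbS^2,\ \barS^2\times\bbS^2,\ \barS^2\times\barS^2 & \{(-1,0),(0,-1)\},\ \ \{(-1,0),(-1,-1),(0,-1)\}\\
(\bbS^2\times\bbS^2)/\{\pm1\} & \{(-1,-1)\},\ \ \{(-2,0),(-1,-1)\}\\
\SL_2\times\bbP^1 & \{(-2,0)\},\ \ \{(-1,-1)\},\ \ \{(-2,0),(-1,-1)\}\\
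\PGL_2\times\bbP^1 & \{(-1,0)\},\ \ \{(-1,0),(0,-1)\}\\
\bottomrule
\end{array}
\]
\end{prop}

\begin{proof}
The listed polygons are admissible and pairwise non-isomorphic.
We show that there are no others.

In the first row, the vector of each color is repeated or not primitive, so no color lies on a supported edge.
Hence \((-1,0)\) and \((0,-1)\) are vertices, and Corollary~\ref{cor_acute} concludes.

In the second row, the primitive vectors on the boundary of \(\cV\) are \((-2,0)\) and \((0,-2)\).
They do not form a basis of \(\Lambda\).
By Corollary~\ref{cor_acute} and symmetry, we may assume that \((0,-2)\notin E\).
The edge going down from \((2,0)\) is then supported, so it ends at \((x,-1)\) with \(x\) odd and negative.
A vertex \((x,-1)\) with \(x\leq-3\) would make \((-2,0)\) a point of \(\Omega\) which is not a vertex.
This is impossible, since by unimodularity the non-zero lattice points of \(\Omega\cap\cV\) are vertices.
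So \(x=-1\).
If \((-2,0)\notin E\), the same argument applied to \((0,2)\) gives \(E=\{(-1,-1)\}\).
If \((-2,0)\in E\), Corollary~\ref{cor_acute} allows only \((-3,-1)\) as a further vertex, and we have just excluded it.

In the last two rows, put \(e=(1,-1)\).
An unsupported edge from \(\pm e\) to \(E\) ends at the primitive vector of the nearest boundary ray of \(\cV\), so it is unimodular too.
By Lemma~\ref{lem_chain}, \(E\) consists of one lattice point, or two consecutive ones, on the first lattice line below \(\bbQ e\).
That line is \(x+y=-2\) for \(\Lambda\), and \(x+y=-1\) for \(\bbZ^2\).
Intersecting it with \(\cV\) gives the list, up to exchanging the coordinates.
\end{proof}

\section{Rank one actions, and the total}
\label{sec_rank_one}

Now \(N=\bbZ\) and \(\Omega\) is a segment.
An endpoint in \(\cV\) is either \(\pm1\) and not the point of a color, or it is the point of exactly one color, with \(\rho(D)=\pm1\).

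\subsection{Over a flag variety}

\begin{prop}
\label{prop_rk1_horo}
Over flag varieties there are \(1\), \(3\), \(11\) and \(46\) actions of rank one in dimensions \(1\), \(2\), \(3\) and \(4\).
\end{prop}

\begin{proof}
We have \(\Omega=[-1/m_-,1/m_+]\), where \(m_\pm\) is the multiplicity of the color at that endpoint, or \(1\) if there is none.
Each remaining color satisfies \(-m_D/m_-<\rho(D)<m_D/m_+\).
We count the solutions up to a global sign and up to permutations of colors of equal multiplicity, according to the number of endpoints which are points of colors.
\[
\begin{array}{c|ccc|c}
\toprule
\text{multiplicities} & \text{none} & \text{one} & \text{two} & \text{total}\\
\midrule
\emptyset & 1&0&0&1\\
(m) & m&1&0&m+1\\
(2,2) & (6+2)/2&2&1&7\\
(3,2) & (15+1)/2&2+4&1&15\\
(2,2,2) & (10+2)/2&3&1&10\\
\bottomrule
\end{array}
\]
In the column ``none'', the second summand counts the solutions fixed by the change of sign.
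In the column ``one'', put the endpoint color at \(\rho=1\).
Each other color then has \(\rho\in\{-1,0\}\) if its multiplicity is two, and \(-2\leq\rho\leq1\) if it is three.

By Section~\ref{sec_flags}, the bases of dimensions \(0\), \(1\) and \(2\) give \(1\), \(3\) and \(4+7\) actions.
The six bases of dimension three give \(5+5+4+7+15+10=46\).
\end{proof}

\subsection{Over a base of rank one}

\begin{prop}
\label{prop_rk1_other}
Over bases of rank one there are \(2\), \(4\) and \(11\) actions of rank one in dimensions \(2\), \(3\) and \(4\).
\end{prop}

\begin{proof}
Here \(O=Y\) and \(\cV=\bbQ_{\leq0}\), so the right endpoint of \(\Omega\) is the largest \(p_D\).
If no \(p_D\) is negative, the left endpoint is \(-1\), and there is exactly one action.
This applies to the following bases, where \(S^n\) stands for either \(\bbS^n\) or \(\barS^n\):
\begin{itemize}
\item \(S^2\) in dimension two (\(2\) bases);
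\item \(S^3\) and \(\bbP^1\times S^2\) in dimension three (\(4\) bases);
\item \(S^4\), \(\bbP^1\times S^3\), \(\bbP^2\times S^2\), \((\bbP^1)^2\times S^2\) and \(\SL_3/\GL_2\) in dimension four (\(9\) bases).
\end{itemize}
For \(Z\), the left endpoint is \(-1\) or \(-1/2\), which gives two actions.
For \(\bar Z\), it would have to be the point \(-1\) of a color with \(\rho(D)=-2\), so there is none.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_main}}

An action determines its base, so by Corollary~\ref{cor_dictionary} we may add the numbers found for the different bases.
Rank zero was counted in Section~\ref{sec_flags}.
In rank one, Propositions~\ref{prop_rk1_horo} and~\ref{prop_rk1_other} give
\[ 1,\qquad 3+2=5,\qquad 11+4=15,\qquad 46+11=57. \]
In rank two, Propositions~\ref{prop_horo}, \ref{prop_half} and~\ref{prop_quadrant} give \(5\) actions on surfaces, \(21+14+9=44\) on threefolds, and
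\[ 40+81+7+11+31+28+13=211 \]
on fourfolds.
The total is \(19+78+260=357\). \qed

\appendix

\section{Comparison with the list of Delcroix and Montagard}

The table sets our numbers in rank two beside the identifiers of \cite{DM}.
It plays no part in the proof.
\[
\begin{array}{ccccl}
\toprule
\dim & \text{base} & \text{here} & \text{in \cite{DM}} & \text{identifiers}\\
\midrule
2 & \text{point} & 5 & 5 & \text{2-2-1 to 2-2-5}\\
\midrule
3 & \bbS^2 & 14 & 14 & \text{3-2-1 to 3-2-14}\\
3 & \barS^2 & 9 & 9 & \text{3-2-15 to 3-2-23}\\
3 & \bbP^1 & 21 & 21 & \text{3-2-24 to 3-2-44}\\
\midrule
4 & \bbS^3 & 7 & 7 & \text{4-2-1 to 4-2-7}\\
4 & \barS^3 & 11 & 11 & \text{4-2-8 to 4-2-18}\\
4 & \text{rank two} & 13 & 13 & \text{4-2-19 to 4-2-31}\\
4 & \bbP^1\times\bbS^2 & 31 & 31 & \text{4-2-32 to 4-2-62}\\
4 & \bbP^1\times\barS^2 & 28 & 28 & \text{4-2-63 to 4-2-90}\\
4 & \bbP^1\times\bbP^1 & \mathbf{81} & \mathbf{64} & \text{4-2-91 to 4-2-154}\\
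4 & \bbP^2 & 40 & 40 & \text{4-2-155 to 4-2-194}\\
\bottomrule
\end{array}
\]

Over \(\bbP^1\times\bbP^1\), the normal form in \cite[\S 3.4]{DM} allows the vectors of the two colors to be linearly dependent only when one of them is zero.
In Proposition~\ref{prop_horo}, they are dependent and both non-zero in \(9+4+3+1=17\) cases:
\begin{itemize}
\item they are the same vertex of a polygon in \eqref{eq_delpezzo} (nine cases);
\item they are opposite vertices of one of the last four polygons in \eqref{eq_delpezzo} (four cases);
\item they are the heavy vertex and its opposite in \((\hv{-1},0,1,0)\), \((\hv0,0,0,0)\) or \((\hv0,1,1,1,0)\);
\item they are the heavy vertices of \((\hv0,0,\hv0,0)\), which is the action on \(\bbP^3\times\bbP^1\) mentioned in the introduction.
\end{itemize}

In rank one, the spaces \(\bbP^1\times\bbS^2\) and \(\bbP^1\times\barS^2\) appear in \cite[\S 3.4]{DM}, but their embeddings are not among the threefolds 3-1-1 to 3-1-13.
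In rank zero, \(\Sp_4/B\) is absent from \cite[Table~1]{DM}.

\end{document}
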